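\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\newcommand{\ol}{\overline}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\title[Frames and free idempotent generated semigroups]{A short proof of the Dolinka--Gray theorem on free idempotent generated semigroups over the full linear monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, directly from the defining relations, that the rank $r$ maximal subgroups of the free idempotent generated semigroup over the monoid of $n\times n$ matrices over a division ring $Q$ are isomorphic to $GL_r(Q)$. Dolinka and Gray proved this for $r<n/3$. The proof given here works for all $1\le r\le n-2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M_n(Q)$ be the multiplicative monoid of $n\times n$ matrices over a division ring $Q$. Its idempotents generate all of its singular elements \cite{Erdos,Laffey}, and one may ask how far the relations between them follow from the most obvious ones. The theory of biordered sets, due to Nambooripad \cite{Namb} and Easdown \cite{Easdown}, makes this question precise. If $E$ is the set of idempotents of a semigroup, the \emph{free idempotent generated semigroup} $IG(E)$ has a generator $\ol e$ for each $e\in E$, and defining relations
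\begin{equation}\label{eq_pres}
\ol e\,\ol f=\ol{ef}\qquad\text{whenever }\{ef,fe\}\cap\{e,f\}\neq\emptyset .
\end{equation}

Much of the work on $IG(E)$ concerns its maximal subgroups. For regular semigroups, Brittenham, Margolis and Meakin \cite{BMM1} described them as fundamental groups of the Graham--Houghton complex, and found one that is not free. Gray and Ru\v{s}kuc showed that every group occurs \cite{GR1}, and that the full transformation monoid $T_n$ gives the symmetric group $S_r$ in each rank $r\le n-2$ \cite{GR2}.

For $M_n(Q)$ with $n\ge3$, the group in rank $1$ was shown in \cite{BMM2} to be $GL_1(Q)$. As recorded in \cite{Dolinka}, the authors of \cite{BMM2} conjectured that the group in rank $r$ is $GL_r(Q)$ for $r\le n/2$, and possibly for $r\le n-2$. Dolinka and Gray \cite{DG} proved this for $r<n/3$. Theirs is the only proof we know of for $r\geq 2$, and the higher ranks are still described as open in \cite{EGMR}. We shall prove the following result, which contains their theorem because $1\le r<n/3$ implies $r\le n-2$.

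\begin{thm}\label{thm_main}
Let $Q$ be a division ring, let $E$ be the set of idempotents of $M_n(Q)$, and let $W\in E$ have rank $r$, where $1\le r\le n-2$. Then the maximal subgroup of $IG(E)$ containing $\ol W$ is isomorphic to $GL_r(Q)$.
\end{thm}

The proof in \cite{DG} obtains a presentation of the group from a spanning tree built out of reduced echelon forms, and then identifies its generators through a series of connectedness theorems for coloured graphs and multiplication tables. None of these is needed here. We work with all ordered bases of $r$-dimensional subspaces, instead of one echelon basis for each subspace, and the theorem then comes down to one repeated move that pushes a loop of such bases into a hyperplane. We assume only elementary linear algebra and the basic properties of edge paths.

Several ideas are borrowed. The bipartite graph joining an $n\times r$ matrix $X$ to an $r\times n$ matrix $Y$ when $YX=I_r$ appears in \cite{BMM2}. There the problem is reduced to showing that this graph becomes simply connected when its $4$-cycles are filled, which is then verified for $r=1$. The complex we use is one side of the neighbourhood complex \cite{Lovasz} of that graph, and Section~\ref{sec_paths} is a direct version of that reduction. Lemma~\ref{lem_square} is a form of the fact that rectangular bands in $M_n(Q)$ are singular \cite[Theorem~4.3]{BMM2}; compare also the calculations in \cite{GY}. Lemma~\ref{lem_onto} is an instance of an argument of FitzGerald \cite{Fitz}. The contraction of loops in Section~\ref{sec_loops} is a linear analogue of the one used by \v{C}uki\'c and Kozlov \cite[Section~3]{CK} for complexes of graph colourings. Our contribution is to carry out such a contraction for frames and to apply it to $IG(E)$.

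Section~\ref{sec_prelim} fixes notation and Section~\ref{sec_outline} describes the three stages of the proof, which occupy Sections~\ref{sec_paths}--\ref{sec_end}. Section~\ref{sec_remarks} comments on the range of $r$ and on independence algebras.

\section{Preliminaries}\label{sec_prelim}

\subsection*{Frames}
Matrices act on the left of the right vector space $Q^n$ of columns. A \emph{frame} is an $n\times r$ matrix $X$ with linearly independent columns. Equivalently, $X$ has a \emph{left inverse}, that is, an $r\times n$ matrix $Y$ with $YX=I_r$. In this case $XY$ is an idempotent of rank $r$.

Fix a frame $X_0$ whose columns span the column space of $W$, and write $W=X_0Y_0$. Since $WX_0=X_0$, we have $Y_0X_0=I_r$.

\subsection*{The frame complex}
Let $K_{n,r}$ be the simplicial complex whose vertices are the frames, and whose simplices are the finite non-empty sets of frames having a common left inverse. We take $K_{n,0}$ to be a single point.

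A \emph{path} is a sequence of vertices in which any two consecutive terms lie in a common simplex; they may be equal. \emph{Homotopy} of paths is the equivalence relation $\simeq$ generated by replacing a segment $(A,A)$ by $(A)$, and a segment $(A,B,C)$ by $(A,C)$ when $\{A,B,C\}$ is a simplex. In particular, two paths within one simplex are homotopic if they have the same ends. A connected complex is \emph{simply connected} if all loops at some base vertex are homotopic to the trivial loop. In that case any two paths with the same ends are homotopic; see \cite[Section~3.6]{Spanier}.

\subsection*{Free idempotent generated semigroups}
Let $\phi:IG(E)\to M_n(Q)$ be the homomorphism with $\phi(\ol e)=e$. The maximal subgroup containing $\ol W$ is the group of units of the monoid $\ol W\,IG(E)\,\ol W$.

When $YX=I_r$ we write $[X,Y]$ for the generator $\ol{XY}$. For $f\in E$, the relations \eqref{eq_pres} give
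\begin{alignat}{2}
&\ol f\,[X,Y]=[fX,Y]&\qquad&\text{if }Yf=Y,\label{eq_a}\\
&\ol f\,[X,Y]=[X,Y],\quad [X,Y]\,\ol f=[X,Yf]&\qquad&\text{if }fX=X,\label{eq_b}
\end{alignat}
because $(XY)f=XY$ in the first case and $f(XY)=XY$ in the second. Taking $f=X'Y$ and $f=XY'$ respectively, we obtain
\begin{equation}\label{eq_c}
[X',Y][X,Y]=[X',Y],\qquad [X,Y'][X,Y]=[X,Y]
\end{equation}
whenever these symbols are defined.

\section{Outline of the proof}\label{sec_outline}

\noindent Stage 1: \emph{Paths.} To each path $p$ in $K_{n,r}$ starting at $X_0$ we attach an element $w(p)$ of $IG(E)$, which depends only on the homotopy class of $p$. Every left multiple of $\ol W$ whose image has rank $r$ arises in this way.

\smallskip
\noindent Stage 2: \emph{Loops.} We show that $K_{n,r}$ is simply connected, so that $w(p)$ depends only on the last term of $p$. Only this stage uses the hypothesis $r\le n-2$.

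\smallskip
\noindent Stage 3: \emph{The group.} We deduce that $a\mapsto Y_0\phi(a)X_0$ maps the maximal subgroup isomorphically onto $GL_r(Q)$.

\section{Products of idempotents as paths}\label{sec_paths}

Given a path $p=(X_0,X_1,\dots,X_m)$, choose a common left inverse $Y_i$ of $X_{i-1}$ and $X_i$ for $1\le i\le m$, and put
\[
w(p)=[X_m,Y_m]\cdots[X_1,Y_1][X_0,Y_0].
\]
The last factor is $\ol W$. Since $Y_iX_{i-1}=I_r$, we have
\begin{equation}\label{eq_image}
\phi(w(p))=X_mY_0 .
\end{equation}
The next lemma, applied with $(X,X',Z)=(X_{i-1},X_i,Y_{i-1})$, shows that $w(p)$ does not depend on the choice of $Y_i$.

\begin{lem}\label{lem_square}
Let $Y$ and $Y'$ be common left inverses of $X$ and $X'$, and let $Z$ be a left inverse of $X$. Then $[X',Y'][X,Z]=[X',Y][X,Z]$.
\end{lem}

\begin{proof}
The maps $Y$ and $Y'$ agree on the span $U$ of the columns of $X$ and $X'$. Extend a basis of $U$ to a basis of $Q^n$. Let $t\in M_n(Q)$ fix $U$ pointwise and send each added basis vector $b$ to $XYb\in U$. Then $t^2=t$, $tX=X$ and $tX'=X'$. Also $Y't=Y$, since this holds on $U$ and $Y'XYb=Yb$. By \eqref{eq_b},
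\[
[X',Y'][X,Z]=[X',Y']\,\ol t\,[X,Z]=[X',Y][X,Z].\qedhere
\]
\end{proof}

\begin{lem}\label{lem_homotopy}
If $p$ and $q$ are homotopic paths starting at $X_0$, then $w(p)=w(q)$.
\end{lem}

\begin{proof}
If $X_i=X_{i-1}$, choose $Y_i=Y_{i-1}$. If $\{X_{i-1},X_i,X_{i+1}\}$ is a simplex, choose $Y_i=Y_{i+1}$ to be a left inverse of all three frames. In either case \eqref{eq_c} deletes the factor $[X_i,Y_i]$, leaving the product attached to the path with $X_i$ deleted.
\end{proof}

\begin{lem}\label{lem_onto}
If $a\in IG(E)\,\ol W$ and $\phi(a)$ has rank $r$, then $a=w(p)$ for some path $p$ starting at $X_0$.
\end{lem}

\begin{proof}
We use induction on the number of generators preceding $\ol W$ in an expression for $a$. If there are none, take $p=(X_0)$. Otherwise write $a=\ol f\,b$, where $\ol f$ is the first generator. Then $\phi(b)$ also has rank $r$, so $b=w(q)$ for some path $q$. Let $[X,Z]$ be the leftmost factor of $w(q)$, so that $q$ ends at $X$.

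Since $\phi(a)=fXY_0$ has rank $r$, the matrix $fX$ is a frame. Choose a left inverse $Y'$ of $fX$ and put $Y=Y'f$. Then $Yf=Y$, and $Y$ is a common left inverse of $X$ and $fX$. By \eqref{eq_c} and \eqref{eq_a},
\[
\ol f\,[X,Z]=\ol f\,[X,Y][X,Z]=[fX,Y][X,Z].
\]
Hence $a=w(p)$, where $p$ is $q$ followed by $fX$.
\end{proof}

\section{Contracting loops of frames}\label{sec_loops}

This section proves the combinatorial statement on which the theorem rests.

\begin{prop}\label{prop_sc}
If $0\le r\le n-2$, then $K_{n,r}$ is connected and simply connected.
\end{prop}

For a set $\sigma$ of frames, let $\spn\sigma$ be the span of all their columns. Let $X^{j,z}$ be the matrix obtained from $X$ by replacing column $j$ with the vector $z$.

\begin{lem}\label{lem_exchange}
If $\sigma$ is a simplex, $z\notin\spn\sigma$ and $1\le j\le r$, then $\sigma\cup\{X^{j,z}:X\in\sigma\}$ is a simplex.
\end{lem}

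\begin{proof}
Restrict a common left inverse of $\sigma$ to $\spn\sigma$, and extend it to a linear map $Q^n\to Q^r$ sending $z$ to the $j$th standard basis vector. This map is a left inverse of $X$ and of $X^{j,z}$ for every $X\in\sigma$.
\end{proof}

Let $H\subset Q^n$ be the hyperplane of vectors with last coordinate $0$. We say that a frame \emph{lies in} $H$ if all its columns do.

\begin{lem}\label{lem_push}
Let $1\le r\le n-2$. Every loop whose base vertex lies in $H$ is homotopic to a loop all of whose terms lie in $H$.
\end{lem}

\begin{proof}
Call a path \emph{tight} if consecutive terms differ in at most one column. A common left inverse of two frames is also a left inverse of each matrix met in changing one into the other a column at a time. So we may assume that the loop is tight.

We treat the columns $j=1,\dots,r$ in turn. Suppose that the first $j-1$ columns of every term belong to $H$, and call a term \emph{bad} if its $j$th column does not. Let $B$ be the first bad term. It is not at either end of the loop, so it sits in a segment $(A,B,C)$. As $A$ is not bad, $A$ and $B$ differ exactly in column $j$.

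Each of $\spn{A,B}$ and $\spn{B,C}$ has dimension at most $r+1\le\dim H$ and contains a vector outside $H$, so each meets $H$ in a proper subspace of $H$. No vector space is the union of two proper subspaces, so there is a vector $z\in H$ outside both. Put $B'=B^{j,z}$ and $C'=C^{j,z}$. By Lemma~\ref{lem_exchange}, the sets $\{A,B,B'\}$ and $\{B,C,B',C'\}$ are simplices, and therefore
\[
(A,B,C)\simeq(A,B',B,C)\simeq(A,B',C',C).
\]
The last path is tight: its outer steps change at most column $j$, and $B'$ and $C'$ differ only where $B$ and $C$ do. The first $j$ columns of $B'$ and $C'$ belong to $H$. We have thus kept our assumptions and reduced the number of bad terms by one. We repeat until none is left, and pass to the next column.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_sc}]
We use induction on $r$, the case $r=0$ being trivial. Let $r\ge1$ and $v=(0,\dots,0,1)^T$. The map
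\[
\iota:K_{n-1,r-1}\to K_{n,r},\qquad X\mapsto\begin{bmatrix}X&0\\0&1\end{bmatrix}
\]
takes simplices to simplices, since a left inverse can be enlarged in the same way. If a frame $A$ lies in $H$, then $A^{r,v}=\iota(\widehat A)$, where the hat denotes deletion of the last row and column. Moreover, $YA=I_r$ then implies $\widehat Y\widehat A=I_{r-1}$.

Starting from any frame, replace each column in turn by a vector of $H$ outside the current column space, which is possible as $\dim H>r$. Then replace the last column by $v$. By Lemma~\ref{lem_exchange} this gives a path into the image of $\iota$. That image is connected by induction, so $K_{n,r}$ is connected.

By Lemma~\ref{lem_push}, it remains to contract a loop $(A_0,\dots,A_m)$ whose terms lie in $H$. Put $A_i'=A_i^{r,v}$. Since $v\notin H$, Lemma~\ref{lem_exchange} gives $(A_{i-1},A_i)\simeq(A_{i-1},A_{i-1}',A_i',A_i)$ for every $i$. Cancelling the detours $(A_i',A_i,A_i')$, we find that
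\[
(A_0,\dots,A_m)\simeq(A_0,A_0',A_1',\dots,A_m',A_0).
\]
Now $(A_0',\dots,A_m')$ is the image under $\iota$ of the loop $(\widehat A_0,\dots,\widehat A_m)$ in $K_{n-1,r-1}$, which can be contracted by induction. This leaves $(A_0,A_0',A_0)\simeq(A_0)$.
\end{proof}

\section{Completing the proof}\label{sec_end}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $M=\ol W\,IG(E)\,\ol W$, and define
\[
\psi:M\to M_r(Q),\qquad\psi(a)=Y_0\phi(a)X_0 .
\]
Since $X_0Y_0=W$ and $Y_0X_0=I_r$, this is a monoid homomorphism, and $\phi(a)=X_0\psi(a)Y_0$ for all $a\in M$. We show that $\psi$ maps the submonoid $G=\psi^{-1}(GL_r(Q))$ bijectively onto $GL_r(Q)$.

Let $g\in GL_r(Q)$. By Proposition~\ref{prop_sc} there is a path $p$ from $X_0$ to $X_0g$, and $\psi(\ol W\,w(p))=g$ by \eqref{eq_image}. On the other hand, if $a\in M$ and $\psi(a)=g$, then $\phi(a)=X_0gY_0$ has rank $r$. So $a=w(q)$ for some path $q$ by Lemma~\ref{lem_onto}, and by \eqref{eq_image} this path ends at $\phi(a)X_0=X_0g$. Proposition~\ref{prop_sc} gives $q\simeq p$, whence $a=w(p)$ by Lemma~\ref{lem_homotopy}. Thus $g$ has exactly one preimage.

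It follows that $G$ is a group isomorphic to $GL_r(Q)$. It contains every unit of $M$, because $\psi$ takes units to units. Hence $G$ is the maximal subgroup containing $\ol W$.
\end{proof}

\section{Concluding remarks}\label{sec_remarks}

The range in Theorem~\ref{thm_main} cannot be extended to $r=n-1$. In that rank the maximal subgroup is free (see \cite{BMM2}), while $GL_{n-1}(Q)$ has elements of order $2$ for $n\ge3$.

Dolinka and Gray \cite{DG} suggested looking for a common generalisation of their theorem and that of \cite{GR2} among \emph{independence algebras} \cite{Gould}. These are the algebras in which generation of subalgebras has the exchange property, and every map from a basis into the algebra extends to an endomorphism. The proof above provides one. Let $\mathbf A$ be such an algebra of finite rank $n$, and let $F$ be a subalgebra with basis $\varepsilon_1,\dots,\varepsilon_r$, where $1\le r\le n-2$. Read $\mathbf A$ for $Q^n$, $F$ for $Q^r$, and homomorphisms for matrices, the columns of $X:F\to\mathbf A$ being the elements $X\varepsilon_j$. Let $v$ be one element of a basis of $\mathbf A$, and let $H$ be generated by the others. The map $\iota$ appends $v$ to an $(r-1)$-frame of $H$. For $r\ge2$ we take $\widehat Y$ to be $Y|_H$ followed by a retraction of $F$ onto $\spn{\varepsilon_1,\dots,\varepsilon_{r-1}}$; for $r=1$ the loop $(A_i')$ is constant.

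The only step special to vector spaces is the choice of $z$ in Lemma~\ref{lem_push}, and it can be made as follows. Let $x\in H$ be column $j$ of $A$. If $x\notin\spn{B,C}$, take $z=x$; then $B'=A$, so $\{A,B,B'\}$ is still a simplex. Otherwise $\spn{A,B}\subseteq\spn{B,C}$, and any $z\in H\setminus\spn{B,C}$ will do. Hence the rank $r$ maximal subgroups of the free idempotent generated semigroup over $\operatorname{End}\mathbf A$ are isomorphic to $\operatorname{Aut}F$. This includes the theorems for sets \cite{GR2} and for free group acts \cite{DGY}, as well as the rank $1$ result of \cite{YG}.

\end{document}
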